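# Simulatable attacks on fuzzy extractors and evasive obfuscation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer negatively, for black-box security proofs, the question of whether standard assumptions yield a single fuzzy extractor for all sources of super-logarithmic fuzzy min-entropy. For *every* efficient extractor correcting $t$ Hamming errors, at any error rate bounded away from $1/2$, we construct a source of fuzzy min-entropy $\Omega(t^{2/3})$ and an attacker that recovers the key. Oracle access to the two together gives at most polynomial help against any single-stage game. Thus no black-box reduction can base such an extractor on LWE, DDH or indistinguishability obfuscation, however strong their assumed security.

The main step is to show that a helper string must either *identify* the secret from which it was made, or surrender its key to one fixed guess. This needs only correctness and efficiency of the extractor.

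The same method excludes black-box proofs for obfuscating all evasive distributions of conjunctions, Hamming balls or hyperplanes, even when the evasiveness is within a constant factor of the greatest possible.

## 1 Introduction

We study the derivation of cryptographic keys from noisy secrets, such as biometric readings, whose distribution is not known to the designer. Our concern is with what can be *proved* about a single procedure that is meant to work for all such distributions. We begin with the case where there is no noise.

### 1.1 Universal key derivation without noise

Suppose that a secret $w$ can be read twice with the same result. A key derived from it is safe only if $w$ is hard to guess, that is, only if its min-entropy is super-logarithmic in the security parameter $\lambda$. By the Leftover Hash Lemma this condition is also sufficient. Moreover one procedure, applying a public random hash function, serves all such sources.

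### 1.2 Universal key derivation with noise

Now let the second reading differ from the first in up to $t$ of its $n$ bits. A *fuzzy extractor* [11] publishes a helper string with which any such reading reproduces the key. An attacker then needs only to guess a point *near* the secret. The necessary condition is therefore that the *fuzzy min-entropy*
$$-\log_2\max_y\ \Pr[\,d(W,y)\le t\,]$$
of the source $W$ be super-logarithmic, where $d$ is Hamming distance.

Fuller, Reyzin and Smith [13] asked whether that condition suffices. Two answers frame the problem.

- **Against unbounded attackers** it suffices if the source is known exactly, but no single extractor works for all sources [13].
- **Against efficient attackers** a single extractor can be built from virtual grey-box obfuscation [6], which was obtained there from a strong assumption on graded encodings.

That leaves the question of whether *standard* computational assumptions give a single extractor. We show that they do not, as long as the proof treats the source and the attacker as black boxes.

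### 1.3 Scope and contributions: a summary

We place no structural restriction on the extractor, and it may use the code of any underlying primitive. The assumption may be any game between a challenger and one player, even with an inefficient challenger. The reduction may be non-uniform, may depend arbitrarily on the source and attacker, may rewind them, and may call them at other security parameters. It may not use their code.

Our technical contributions are as follows. We

1. isolate a notion of *identifying attack* (§3);
2. show, building on Wichs's simulatable attacks [19], that such an attack excludes all the reductions above (§4);
3. prove that **every fuzzy extractor has an identifying attack at fuzzy min-entropy $\Omega(t^{2/3})$** (§5, Thm. 2); and
4. obtain corresponding results for three well-studied obfuscation problems (§6, Thm. 3).

The syndrome construction [11] is unconditionally secure once the entropy exceeds $O(t\log n)+\omega(\log\lambda)$. Thm. 2 shows that a polynomial dependence on $t$ is unavoidable for black-box proofs, even with computational assumptions.

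## 2 Schemes, sources and games

All lengths are polynomially bounded in $\lambda$, which we usually suppress. "Efficient" means computed by circuits of polynomial size. We write $\log$ for the base-2 logarithm.

### 2.1 Secrets, guesses and evasiveness

A *scheme* has a set $\mathcal W$ of secrets, a set $\mathcal Y$ of guesses, and a relation "$w$ accepts $y$". A randomised procedure maps each secret $w$ to a pair $(R,P)$. The string $P\in\{0,1\}^m$ is published, together with any public parameters, and $R$ is supposed to stay hidden.

A distribution on $\mathcal W$ is *$k$-evasive* if each fixed guess is accepted with probability at most $2^{-k}$. We consider two kinds of scheme.

**Definition 1** (*Fuzzy extractor*). Here $\mathcal W=\mathcal Y=\{0,1\}^n$, and $w$ accepts $y$ when $d(w,y)\le t$. A fuzzy extractor with error $\delta$ is a pair of efficient procedures $\mathsf{Gen},\mathsf{Rep}$ such that, whenever $w$ accepts $y$,
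$$\Pr_{(R,P)\leftarrow\mathsf{Gen}(w)}[\mathsf{Rep}(y,P)=R]\ \ge\ 1-\delta .$$

For this relation, being $k$-evasive means having fuzzy min-entropy at least $k$. We take $\mathsf{Rep}$ to be deterministic. Otherwise we append its coins to $P$; an attacker can supply those coins itself.

Security usually requires $R$ to be pseudorandom given $P$. Our attackers will recover $R$ outright. Recovery with probability $s$ gives distinguishing advantage at least $s-1/2$, even for a one-bit key.

**Definition 2** (*Obfuscator*). Here $R$ is $w$ itself. There is an efficient evaluator, whose Boolean result on $P$ and $y$ we write $P(y)$. For each $w$ and $y$, except with negligible probability $\delta$, we have $P(y)=1$ exactly when $w$ accepts $y$.

### 2.2 Games and black-box reductions

Following [19], a *game* $\Gamma$ specifies for each $\lambda$ an interactive challenger, not necessarily efficient, and a baseline probability. A player's *advantage* is its probability of winning minus the baseline. The game is *hard* if every efficient player has at most negligible advantage.

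One-wayness, DDH, LWE and LPN are all games. So is indistinguishability obfuscation, whose challenger checks the equivalence of two circuits by exhaustive search.

An *oracle player* is an interactive circuit with oracle gates, each naming in unary the security parameter it uses. Its size counts all its wires, over all rounds. For large $q$ there are at most $2^{q^2}$ such players of size at most $q$.

**Definition 3** (*Black-box reduction*). A *$(k,s)$-break* of a scheme is a pair of oracles such that, for all large $\lambda$:

- the first maps a uniform string to a $k$-evasive secret; and
- the second, given $P$ generated from that secret, returns $R$ with probability at least $s$.

There is a *black-box reduction from $\Gamma$ at $(k,s)$* if, for every $(k,s)$-break, some efficient oracle player using it has non-negligible advantage in $\Gamma$.

The player is chosen after the break. This makes the notion of reduction more generous, and so makes its exclusion stronger.

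## 3 Identifying attacks

### 3.1 An example: conjunctions

A conjunction is a pattern $w\in\{0,1,*\}^n$. It accepts the strings that agree with it outside its wildcards $*$.

Let $\mu$ choose each position independently to be $0,1,*$ with probabilities $\frac14,\frac14,\frac12$. A fixed guess is then accepted with probability $(3/4)^n$.

Given an obfuscation $P$ and just one accepted string $y$, we can recover the pattern. Position $i$ is a wildcard if $P$ accepts $y$ with bit $i$ flipped, and otherwise it is $y_i$. Call the result $L(y,P)$, and define
$$\mathsf{score}(w,P):=\Pr_y[L(y,P)=w],$$
where $y$ is obtained by filling the wildcards of $w$ uniformly.

If $P$ was generated from $w$, the expected score is at least $1-n\delta$.

On the other hand, for any *fixed* $P$, however it was made, $L(\cdot,P)$ is merely a strategy for guessing $w$ from $y$. Every compatible pair $(w,y)$ has joint probability $4^{-n}$, and there are $2^n$ strings $y$. The best chance of guessing $w$ from $y$, its Bayes vulnerability [17], is thus $2^{-n}$. Hence
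$$\mathbb E_{w\sim\mu}\,\mathsf{score}(w,P)\le2^{-n}.\tag{1}$$

So an honest $P$ scores highly with its own secret, but no $P$ scores highly with more than a tiny fraction of secrets.

### 3.2 The general definition

**Definition 4** (*Identifying attack*). An identifying attack of *strength* $\ell$ and *success* $s$ consists of a distribution $\mu$ on secrets, an efficient deterministic test $V(w,P)$, and an efficient deterministic procedure $\mathsf{Out}$. The strength is a polynomially bounded integer, and for all large $\lambda$ we require:

- *evasiveness*: $\mu$ is $\ell$-evasive;
- *soundness*: for every $P\in\{0,1\}^m$ we have $\Pr_{w\sim\mu}[V(w,P)]\le2^{-2\ell}$;
- *completeness*: draw $w\sim\mu$, generate $(R,P)$, and let $\hat w$ be $w$ if $V(w,P)$ holds and $\bot$ otherwise; then $\mathsf{Out}(P,\hat w)=R$ with probability at least $s$.

### 3.3 From scores to tests

Our scores are expectations, which an efficient test cannot compute exactly. A fixed sample is enough, however.

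**Lemma 1** (*Fixed samples*). Suppose $\mathsf{score}(w,P)=\mathbb E_\omega\,\varphi(w,P,\omega)$, where $\varphi$ is efficient with values in $\{-1,0,1\}$ and the law of $\omega$ does not depend on $(w,P)$. For any constants $a<b$ there is an efficient deterministic $V$ such that, for all $w,P$,
$$\mathsf{score}(w,P)\ge b\ \ \Rightarrow\ \ V(w,P)\ \ \Rightarrow\ \ \mathsf{score}(w,P)\ge a .$$

*Proof.* Draw $M$ independent copies of $\omega$. By Hoeffding's inequality, for fixed $(w,P)$ the sample mean errs by more than $(b-a)/2$ with probability at most $2\exp(-M(b-a)^2/8)$. For a suitable $M=O(m+\log|\mathcal W|)$, some sample is therefore accurate for all pairs at once. Hard-wire that sample, and compare its mean with $(a+b)/2$. ∎

For conjunctions take $a=1/4$, $b=3/4$ and $\mathsf{Out}(P,\hat w)=\hat w$. By Markov's inequality and (1), a fixed $P$ passes with probability at most $4\cdot2^{-n}$. An honest pair fails with probability at most $4n\delta$. Since $\log(4/3)>0.41$, for large $n$ this is an identifying attack of strength $\lfloor0.41n\rfloor$ and success $1-o(1)$.

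## 4 Identifying attacks can be simulated

Fix an identifying attack of strength $\ell=\omega(\log\lambda)$. For each large $\lambda$ choose a *table* $F_\lambda:\{0,1\}^\ell\to\mathcal W$ with entries drawn from $\mu$. All entries of all tables are independent.

Define $\mathsf{Id}_\lambda(P)$ to be the entry $F_\lambda(i)$ of least index for which $V(F_\lambda(i),P)$ holds, or $\bot$ if there is none. Our source is $F_\lambda$ applied to a uniform index. Our attacker is $P\mapsto\mathsf{Out}(P,\mathsf{Id}_\lambda(P))$. At the finitely many remaining $\lambda$, both oracles are constant.

### 4.1 The oracles break the scheme

For a fixed guess, the number of entries accepting it is binomial with mean at most 1. It reaches $j$ with probability at most $1/j!\le2^{1-j}$. Take $j=\lceil\log|\mathcal Y|\rceil+\lambda+1$ and sum over the guesses. Except with probability $2^{-\lambda}$, the source is then $(\ell-\log j)$-evasive, and $\log j=O(\log\lambda)$.

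Now generate $(R,P)$ from a uniformly chosen entry. The answer $\mathsf{Id}(P)$ equals the $\hat w$ of Def. 4 unless some other entry passes the test. The other entries are independent of $P$, so by soundness this event has probability at most $2^{-\ell}$ on average over tables. Its probability thus exceeds $1/\lambda$ for at most a fraction $\lambda2^{-\ell}$ of tables.

The success probability with $\hat w$ is an average of $2^\ell$ independent $[0,1]$-valued variables, one for each entry, each of mean at least $s$. By Chebyshev's inequality it is below $s-1/\lambda$ for at most a fraction $\lambda^22^{-\ell}$ of tables.

All three exceptional probabilities are summable in $\lambda$. By Borel–Cantelli the oracles are almost surely a $(\ell-O(\log\lambda),\ s-2/\lambda)$-break.

### 4.2 The oracles do not help in any game

We will answer $\mathsf{Id}$-queries by searching only the entries that the player has already seen. A non-uniform player might know something about the tables in advance, and we deal with that by the maximal-restriction argument of [14, 10].

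**Lemma 2** (*Simulation*). There is a constant $C$, depending only on the identifying attack, such that the following holds for all large $q$, every game and every $\lambda$. Suppose that, with probability at least $2^{-q}$ over the tables, some player of size at most $q$ with oracles $F,\mathsf{Id}$ has advantage at least $1/q$. Then some player of size at most $q^C$, without oracles, has advantage at least $1/(2q)$.

*Proof.* By counting players, a single player $B$ has that advantage on a set $G$ of tables of probability at least $\exp(-2q^2)$. Only the tables $F_{\lambda'}$ with $\lambda'\le q$ matter to it.

*Small tables.* Call a table small if it has at most $q^3$ entries. By averaging, we can fix all the small tables so that the conditional probability of $G$ is still at least $\exp(-2q^2)$. This fixes at most $q^4$ entries. Let $U$ be the product law of the remaining entries.

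*Advance knowledge.* Put $\beta=1/(8q^2)$. Among the partial assignments $a$ to the remaining entries that have positive probability, choose one maximising
$$U(G\mid a)\exp(-\beta|a|),$$
where $|a|$ is the number of entries assigned. Comparison with the empty assignment gives $|a|\le16q^4$.

Write $U_a=U(\cdot\mid a)$ and $U_a^G=U(\cdot\mid a,G)$. For an assignment $b$ to further entries, maximality gives
$$U_a^G(b)\ =\ U_a(b)\,\frac{U(G\mid a,b)}{U(G\mid a)}\ \le\ \exp(\beta|b|)\,U_a(b).$$
An event $E$ decided by adaptively reading at most $q$ further entries is a disjoint union of such assignments. For any such event we therefore have
$$U_a^G(E)\ \le\ \Big(1+\frac1{4q}\Big)\,U_a(E).\tag{2}$$

*The simulator.* Call an entry *known* if it lies in a small table, is assigned by $a$, or has already been requested by $B$. The simulator answers an $F$-query by reading the entry. It answers an $\mathsf{Id}$-query by searching only the known entries of the relevant table.

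Consider three runs of the game with $B$:

1. tables from $U_a^G$, with the true oracles;
2. tables from $U_a^G$, with the simulator;
3. tables from $U_a$, with the simulator.

In Run 1 the advantage is at least $1/q$, because the tables lie in $G$. To compare the runs, fix the coins of $B$ and of the challenger.

Runs 1 and 2 agree unless, at some $\mathsf{Id}$-query of Run 2, an unknown entry passes the test. Let $E_{j,\lambda',i}$ be the event that the $j$th query of the simulated run is some $\mathsf{Id}_{\lambda'}(P)$, that entry $F_{\lambda'}(i)$ is then unknown, and that it passes with $P$. This event is decided by reading at most $q$ entries.

Under $U_a$, unknown entries keep their original laws given the run so far. A table with unknown entries is not small, and so by soundness the expected number of them that pass at any one query is at most
$$2^{\ell(\lambda')}\cdot2^{-2\ell(\lambda')}\ \le\ q^{-3}.$$
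Hence $\sum U_a(E_{j,\lambda',i})\le q^{-2}$. Applying (2) to each term, Runs 1 and 2 differ with probability at most $2q^{-2}\le1/(4q)$.

With the simulator, winning is also decided by reading at most $q$ entries. By (2), the winning probability in Run 2 exceeds that in Run 3 by at most $1/(4q)$. Averaging over the coins, the advantage in Run 3 is at least $1/(2q)$.

Finally, Run 3 needs only the $O(q^4)$ fixed entries and $q$ independent samples for each $\lambda'\le q$, to be used as new entries are requested. Hard-wire the best choice of those samples. Since $V$ is efficient, the resulting player has size polynomial in $q$. ∎

Now fix a game, and consider the pairs $\lambda\le q$, with $q$ large, for which no player of size $q^C$ without oracles has advantage $1/(2q)$. For each such pair, Lem. 2 bounds by $2^{-q}$ the probability that a successful oracle player of size $q$ exists. As $\sum_q q2^{-q}$ is finite, almost surely there are only finitely many exceptions. Together with §4.1, this proves the following.

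**Theorem 1** (*Identifying attacks exclude reductions*). Suppose a scheme has an identifying attack of strength $\ell=\omega(\log\lambda)$ and success $s$. For every game $\Gamma$ there is a $(\ell-O(\log\lambda),\ s-o(1))$-break with this property: for all large $\lambda$ and all $q\ge\lambda$, any player of size $q$ that uses the break and has advantage at least $1/q$ can be replaced by a player of size $q^{O(1)}$, without oracles, with advantage at least $q^{-O(1)}$.

In particular, if there is a black-box reduction from $\Gamma$ at those parameters, then $\Gamma$ is not hard. ∎

There is no upper limit on $q$, so subexponential and exponential hardness survive too, up to a constant factor in the exponent. Because the conclusion holds almost surely, one break serves for any countable collection of games.

## 5 Every fuzzy extractor has an identifying attack

The argument of §3.1 relied on $P$ changing its answer when one bit was flipped. A fuzzy extractor need have no such sharp boundary, since Def. 1 says nothing about distances beyond $t$. We must instead detect a gradual change.

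We will draw secrets at distance slightly more than $t$ from a fixed centre. If the key usually survives that much noise, the centre itself reveals it. If not, the extractor behaves differently at two nearby noise levels, and we show that a fixed helper string can do that around only very few secrets.

### 5.1 The source

Fix constants $\tau<p<1/2$ and $\eta>0$. Assume $t\le\tau n$ and $t\to\infty$. Put
$$\Delta=\lceil t^{2/3}\rceil,\qquad N=\lceil(t+2\Delta)/p\rceil,\qquad\varepsilon=4\Delta/t .$$
For large $t$ we have $N\le n$ and $\varepsilon\le8t^{-1/3}<1$.

We use only the first $N$ coordinates, padding with zeros. A guess gains nothing by being non-zero elsewhere.

Let $\pi$ be the law of $N$ independent bits, each equal to 1 with probability $p$. For a *centre* $c\in\{0,1\}^N$, let $\mu_c$ be the law of $w=c\oplus x$ with $x\sim\pi$. Let $\mu_c^*$ be $\mu_c$ conditioned on the weight bound $|x|\ge t+\Delta$.

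By Hoeffding's inequality that condition fails with probability at most $\exp(-2\Delta^2/N)=o(1)$. Thus $\mu_c^*\le2\mu_c$ for large $t$, and the two laws are $o(1)$ apart in total variation.

To check evasiveness, take a guess $y$ differing from $c$ on a set $S$ of coordinates. Then
$$d(w,y)=|x|-\sum_{i\in S}(2x_i-1).$$
If $|x|\ge t+\Delta$ and $d(w,y)\le t$, the sum must be at least $\Delta$. With $\xi=(1-p)/p>1$ we have
$$\mathbb E_\pi\,\xi^{2x_i-1}=p\xi+(1-p)/\xi=1 .$$
Independence and Markov's inequality now give, whatever the size of $S$,
$$\mu_c^*\{w: d(w,y)\le t\}\ \le\ 2\xi^{-\Delta}.\tag{3}$$

### 5.2 Two noise levels, and a score

Let $K_\rho$ be the channel that keeps each coordinate independently with probability $\rho$, and otherwise resamples it from the corresponding marginal of $\mu_c$.

Every $K_\rho$ preserves $\mu_c$. That matters: with plain bit-flipping, a helper string could tell two noise levels apart just by measuring distance from $c$, without knowing anything about the secret.

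Define $\rho_0,\rho_1\in(0,1)$ by
$$1-\rho_0=\frac1{2(1-p)},\qquad1-\rho_1=(1-\rho_0)(1-\varepsilon),$$
and put $\mathsf{Far}=K_{\rho_0}$ and $\mathsf{Near}=K_{\rho_1}$.

Starting from $\mu_c$, channel $K_\rho$ changes each coordinate independently with probability $2p(1-p)(1-\rho)$. This is $p$ for $\mathsf{Far}$ and $p(1-\varepsilon)$ for $\mathsf{Near}$. The expected number of changes under $\mathsf{Near}$ satisfies
$$Np(1-\varepsilon)\ \le\ (t+2\Delta+1)-4\Delta\ \le\ t-\Delta.\tag{4}$$

Our score is
$$\mathsf{score}(w,P):=\Pr_{y\sim\mathsf{Near}(w)}[\mathsf{Rep}(y,P)=\mathsf{Rep}(w,P)]\ -\Pr_{z\sim\mathsf{Far}(w)}[\mathsf{Rep}(z,P)=\mathsf{Rep}(w,P)] .$$
Lem. 1 applies, with $\omega$ listing the coordinates kept and the replacement bits for both channels. Let $V_c$ be its test for $a=2\eta$ and $b=4\eta$.

Define $\mathsf{Out}_c(P,\hat w)$ to be $\mathsf{Rep}(\hat w,P)$ if $\hat w\ne\bot$, and $\mathsf{Rep}(c,P)$ otherwise.

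### 5.3 Soundness

Fix $c$. Write $D(\cdot\|\cdot)$ for relative entropy in nats. For a channel $K$, write $\nu K$ for its output law on input law $\nu$, and $Kg(w)$ for the mean of $g$ under $K(w)$.

We use the standard contraction inequality
$$D(\nu K_\varepsilon\,\|\,\mu_c)\le\alpha\,D(\nu\,\|\,\mu_c),\qquad\alpha=\frac{\varepsilon^2}{2p(1-p)},\tag{5}$$
which holds on any subset of the coordinates. A proof is in App. A.

**Lemma 3** (*Few secrets separate the noise levels*). For every $g:\{0,1\}^N\to[0,1]$,
$$\mu_c\{w:\mathsf{Near}\,g(w)-\mathsf{Far}\,g(w)\ge\eta\}\ \le\ \exp(-2\eta^2/\alpha).$$

*Proof.* Call the set $H$, assume it is non-empty, and let $\nu=\mu_c(\cdot\mid H)$. The function $g$ shows that $\nu\,\mathsf{Near}$ and $\nu\,\mathsf{Far}$ are at least $\eta$ apart in total variation.

Both channels can begin by choosing a set $J$ containing each coordinate with probability $\rho_0$, and copying $w_J$. On the complement $\bar J$, channel $\mathsf{Far}$ resamples everything, whereas $\mathsf{Near}$ applies $K_\varepsilon$.

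Let $\nu'$ be the conditional law of $w_{\bar J}$ given $w_J$ under $\nu$, and let $\mu'$ be the marginal of $\mu_c$ on $\bar J$. We calculate
$$\begin{array}{lll}
&2\eta^2\\
\le&D(\nu\,\mathsf{Near}\,\|\,\nu\,\mathsf{Far})&\text{“Pinsker's inequality”}\\
\le&\mathbb E_{J,w_J}\,D(\nu'K_\varepsilon\,\|\,\mu')&\text{“reveal }J\text{; the pair }(J,w_J)\text{ has the same law in both”}\\
\le&\alpha\,\mathbb E_{J,w_J}\,D(\nu'\,\|\,\mu')&\text{“by (5)”}\\
\le&\alpha\,D(\nu\,\|\,\mu_c)&\text{“chain rule; }\mu_c\text{ is a product”}\\
=&\alpha\ln(1/\mu_c(H)).&\qquad\blacksquare
\end{array}$$

The score concerns the key $\mathsf{Rep}(w,P)$, which varies with $w$, so one more step is needed. Fix $P$. For a set $A$ of keys let $g_A(y)$ indicate that $\mathsf{Rep}(y,P)\in A$, and put
$$\Phi_A(w)=\mathsf{Near}\,g_A(w)-\mathsf{Far}\,g_A(w).$$

Suppose $\mathsf{score}(w,P)\ge2\eta$. Toggling the membership of $\mathsf{Rep}(w,P)$ in $A$ changes $\Phi_A(w)$ by at least $2\eta$. Hence $|\Phi_A(w)|\ge\eta$ for at least half of all sets $A$. Complementing $A$ negates $\Phi_A$, and so $\Phi_A(w)\ge\eta$ for at least a quarter of them.

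Average Lem. 3 over $A$, and use $\mu_c^*\le2\mu_c$. For every $P$ this gives
$$\mu_c^*\{w:V_c(w,P)\}\ \le\ 8\exp(-2\eta^2/\alpha)\ \le\ 8\exp\!\big(-p(1-p)\eta^2t^{2/3}/16\big).\tag{6}$$

### 5.4 Completeness

Bounds (3) and (6) hold for every centre. To find one for which the attack succeeds, we choose $c$ uniformly, draw $w=c\oplus x$ from $\mu_c$, and generate $(R,P)$ from $w$.

Since $c$ is uniform and $\mathsf{Gen}$ sees only $w$, the offset $x\sim\pi$ is independent of $(w,R,P)$.

Define the conditional failure probabilities
$$u=\Pr_{z\sim\mathsf{Far}(w)}[\mathsf{Rep}(z,P)\ne R],\qquad v=\Pr_{y\sim\mathsf{Near}(w)}[\mathsf{Rep}(y,P)\ne R],$$
which are functions of $(c,w,R,P)$. By (4), Hoeffding's inequality and correctness,
$$\mathbb E\,v\ \le\ \delta':=\delta+\exp(-2\Delta^2/N).$$
Put $\theta=\sqrt{\delta'}+4\eta$.

Suppose that $\mathsf{Rep}(w,P)=R$ and yet the attack fails. Then $V_c$ must have rejected, and $\mathsf{Rep}(c,P)\ne R$. The score in this case is $u-v$, so rejection implies $u<v+4\eta$. Thus every failure falls under one of three events:

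1. $\mathsf{Rep}(w,P)\ne R$;
2. $v>\sqrt{\delta'}$;
3. $\mathsf{Rep}(c,P)\ne R$ and $u\le\theta$.

The first has probability at most $\delta$, and the second at most $\sqrt{\delta'}$.

For the third, fix $(w,R,P)$ and let
$$Z=\{x':\mathsf{Rep}(w\oplus x',P)\ne R\}$$
be the set of offsets that lose the key. The centre loses the key exactly when $x\in Z$.

Let $T_\rho$ be the resampling channel for $\pi$, that is $K_\rho$ with centre $0$. Under $\mathsf{Far}$ we have $z=c\oplus x''$ with $x''\sim T_{\rho_0}(x)$, and so $z\oplus w=x\oplus x''$.

Where $x_i=0$, this has the same bit as $x''$. Where $x_i=1$, the bit $x''_i$ is zero with probability $(1-\rho_0)(1-p)=1/2$, so complementing it does not change its law. Given $x$, therefore, $z\oplus w$ also has law $T_{\rho_0}(x)$, and
$$u=T_{\rho_0}\mathbf 1_Z(x).$$

The third event is now $x\in Z_0$, where $Z_0=\{x\in Z:T_{\rho_0}\mathbf 1_Z(x)\le\theta\}$. The operators $T_\rho$ are self-adjoint on $L^2(\pi)$, preserve means, and satisfy $T_\rho T_{\rho'}=T_{\rho\rho'}$. Hence
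$$\begin{array}{lll}
&\pi(Z_0)^2\\
\le&\|T_{\sqrt{\rho_0}}\mathbf 1_{Z_0}\|^2&\text{“Cauchy–Schwarz; means are preserved”}\\
=&\langle\mathbf 1_{Z_0},T_{\rho_0}\mathbf 1_{Z_0}\rangle&\text{“self-adjointness”}\\
\le&\langle\mathbf 1_{Z_0},T_{\rho_0}\mathbf 1_Z\rangle&\text{“}Z_0\subseteq Z\text{”}\\
\le&\theta\,\pi(Z_0)&\text{“definition of }Z_0\text{”}.
\end{array}$$
So the third event has probability at most $\theta$.

The total failure probability is at most $\delta+2\sqrt{\delta'}+4\eta$. Fix a centre that does at least as well as this average, and replace $\mu_c$ by $\mu_c^*$. The success probability is then at least
$$1-3\sqrt\delta-4\eta-o(1).\tag{7}$$

### 5.5 The barrier

By (3), (6) and (7), the triple $(\mu_c^*,V_c,\mathsf{Out}_c)$ is an identifying attack of strength $\Omega(t^{2/3})$. Applying Thm. 1, and rescaling $\eta$, we reach our main result.

**Theorem 2** (*Fuzzy min-entropy does not suffice for black-box proofs*). For all constants $0<\tau<1/2$ and $\eta>0$ there is $\gamma>0$ with the following property. Take any fuzzy extractor with error $\delta$ correcting $t\le\tau n$ errors, where $t^{2/3}=\omega(\log\lambda)$. Then there is no black-box reduction from any hard game at
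$$k=\gamma\,t^{2/3},\qquad s=1-3\sqrt\delta-\eta .$$
Indeed, for every game there is a $(k,s)$-break that gives its players at most polynomial help, in the sense of Thm. 1. ∎

For example, suppose $n=\lambda$, one per cent of the bits may change, and $\delta$ is negligible. Even assuming subexponentially secure indistinguishability obfuscation and LWE together, no black-box proof can exclude 99% key recovery for all sources of fuzzy min-entropy $n^{0.66}$.

## 6 Case studies: obfuscating evasive functions

An obfuscator for evasive functions is *input-hiding* if its output does not help to find an accepted guess [2]. In each case below, recovering the secret violates that requirement. Conjunctions were treated in §3, and we add two further classes. For both we use Lem. 1 with $a=1/4$ and $b=3/4$, and let $\mathsf{Out}(P,\hat w)=\hat w$.

### 6.1 Hamming balls

Let $w$ accept the strings within distance $t=\lfloor\tau n\rfloor$, for a constant $0<\tau<1/2$. The uniform distribution on $w$ is $(1-h(\tau))n$-evasive, where $h$ is binary entropy.

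Unlike a fuzzy extractor, an obfuscator must reject at distance $t+1$. Choose $y$ uniformly at distance exactly $t$ from $w$. Flipping bit $i$ of $y$ preserves acceptance just when $y_i\ne w_i$, so $n$ evaluations of $P$ recover $w$.

As in §3.1, let the score be the probability of that recovery. Given $y$, the secret is uniform among $\binom nt$ strings. A fixed $P$ therefore passes with probability at most $4/\binom nt$, while an honest pair fails with probability at most $4n\delta$. The strength is
$$\big(\min\{1-h(\tau),\ h(\tau)/2\}-o(1)\big)\,n .$$

### 6.2 Hyperplanes

Let $\mathbb F$ be a field of $Q$ elements, and let $d\ge2$. A secret $w=(w',w_d)\in\mathbb F^{d-1}\times\mathbb F$ accepts the points $(x,\ w'\cdot x+w_d)$ of $\mathbb F^d$. The uniform distribution on secrets is $(\log Q)$-evasive. With $x$ and $z$ uniform, define
$$\mathsf{score}(w,P)=\mathbb E_{x\in\mathbb F^{d-1}}\,P(x,\ w'\cdot x+w_d)\ -\ \mathbb E_{z\in\mathbb F^d}\,P(z).$$

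For uniform $w$, the values $w'\cdot x+w_d$ at distinct $x$ are uniform and pairwise independent. For fixed $P$ the score thus has mean zero and variance at most $Q^{1-d}/4$. By Chebyshev's inequality the test passes with probability at most $4Q^{1-d}$.

For an honest pair the expected score is at least $1-2\delta-1/Q$, so the test fails with probability at most $8\delta+4/Q$. The strength is $\lfloor\frac12\log Q\rfloor-1$ when $d=2$, and $\lfloor\log Q\rfloor-1$ when $d\ge3$.

Applying Thm. 1 to the three attacks, we obtain the following.

**Theorem 3** (*Evasiveness does not suffice for black-box proofs*). Let $n$ and $\log Q$ be $\omega(\log\lambda)$, and let $s<1$ be any constant. For every obfuscator of a class below, there is no black-box reduction from any hard game at $(k,s)$.

| Class | Evasiveness $k$ |
|---|---|
| Conjunctions on $n$ bits | $0.4\,n$ |
| Hamming balls of radius $\lfloor\tau n\rfloor$ | $(\min\{1-h(\tau),h(\tau)/2\}-o(1))\,n$ |
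| Affine lines in $\mathbb F^2$ | $\frac12\log Q-O(\log\lambda)$ |
| Affine hyperplanes in $\mathbb F^d$, $d\ge3$ | $\log Q-O(\log\lambda)$ |

∎

A uniform guess shows that evasiveness cannot exceed $n$ in the first two rows, nor $\log Q$ in the last two. Each bound is therefore optimal up to a constant factor, and the last up to an additive $O(\log\lambda)$.

## 7 Conclusion: a limitation and an open problem

We have shown that the obvious necessary condition for deriving keys from noisy secrets cannot be proved sufficient by a black-box reduction from any hard game. Correctness alone forces a helper string either to single out its secret or to yield to a fixed guess.

The *limitation* is that these are results about proofs. Our source and attacker are inefficient, and we do not show that universal extractors fail to exist. A proof that uses the code of the sampler or attacker is not excluded. Neither is one based on an idealised model, a knowledge assumption, or an assumption that itself quantifies over weak sources.

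The *open problem* is the exact entropy at which black-box proofs become possible. Our exponent balances the $\Theta(\Delta)$ bits of evasiveness in (3) against the $\Theta((t/\Delta)^2)$ bits of soundness in (6). About $(t/\Delta)^2$ sampled coordinates suffice to tell our two noise levels apart, which suggests that this method can go no further. We have not proved that $2/3$ is optimal.

### Related work and techniques

Earlier negative results on fuzzy extractors restrict either the security notion or the construction. Fuller, Reyzin and Smith [13] treat information-theoretic security. Fuller, Meng and Reyzin [12] treat computational *secure sketches*, which must reconstruct the secret itself. Yasunaga and Yuzawa [21] assume that the generation procedure can be inverted efficiently. We know of no earlier barrier for arbitrary computational fuzzy extractors.

The method of simulatable attacks, including the use of a source supported on a random table, is due to Wichs [19]. He applied it to deterministic encryption, correlated sources and leakage; see also Pass [16]. Our contribution is the construction of identifying tests for schemes that have no evident uniqueness property.

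Non-uniform reductions were studied by Chung et al. [9]. Our treatment of advice follows Unruh's presampling [18], in the form developed in [14, 10]. Inequality (5) is a strong data-processing inequality of the kind introduced by Ahlswede and Gács [1]. Sharing a random set of coordinates, as in Lem. 3, adapts the correlation-shifting idea of Hadar et al. [15].

The known positive results are consistent with our theorems. Some obtain security for restricted distributions [3, 7, 20]. Others use generic groups, knowledge assumptions, or stronger assumptions that are not single-stage games [4, 5, 6, 8]. Zhandry [22] obtains point-function obfuscation from exponential DDH. Points are the case $d=1$ of §6.2, where our soundness bound becomes vacuous, and Thm. 3 shows that such a black-box proof cannot be extended even to lines in the plane.

## A Proof of the contraction inequality

We prove (5) from §5.3. First take a single coordinate, whose reference law is $\mathrm{Ber}(p')$ with $p'\in\{p,1-p\}$. Channel $K_\varepsilon$ sends $\mathrm{Ber}(r)$ to $\mathrm{Ber}(p'+\varepsilon(r-p'))$. Bounding relative entropy by $\chi^2$-divergence, and then using Pinsker's inequality, we get
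$$D\big(\mathrm{Ber}(r)K_\varepsilon\,\|\,\mathrm{Ber}(p')\big)\ \le\ \frac{\varepsilon^2(r-p')^2}{p(1-p)}\ \le\ \alpha\,D\big(\mathrm{Ber}(r)\,\|\,\mathrm{Ber}(p')\big).$$

For several coordinates let $W\sim\nu$ and $Y\sim K_\varepsilon(W)$. Write $\mathcal L$ for a law and $\mu_{c,i}$ for the $i$th marginal of $\mu_c$. Given $W_{<i}$, the variables $Y_i$ and $Y_{<i}$ are independent. Thus $\mathcal L(Y_i\mid Y_{<i})$ is an average of the laws $\mathcal L(Y_i\mid W_{<i})$, and we have
$$\begin{array}{lll}
&D(\nu K_\varepsilon\,\|\,\mu_c)\\
=&\sum_i\mathbb E\,D(\mathcal L(Y_i\mid Y_{<i})\,\|\,\mu_{c,i})&\text{“chain rule”}\\
\le&\sum_i\mathbb E\,D(\mathcal L(Y_i\mid W_{<i})\,\|\,\mu_{c,i})&\text{“convexity”}\\
\le&\alpha\sum_i\mathbb E\,D(\mathcal L(W_i\mid W_{<i})\,\|\,\mu_{c,i})&\text{“single-coordinate case”}\\
=&\alpha\,D(\nu\,\|\,\mu_c)&\text{“chain rule”}.\qquad\blacksquare
\end{array}$$
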